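\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,framed}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemm}[thrm]{Lemma}
\newtheorem{corr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{nttn}[thrm]{Notation}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{xmpl}[thrm]{Example}

\newcommand\A{\mathbb A}
\newcommand\Ad{\mathbb A^{<}}
\newcommand\Au{\mathbb A^{>}}
\newcommand\N{\mathbb N}
\newcommand\act{{\cdot}}
\newcommand\pmss{\mathit{pmss}}
\newcommand\sort{\mathit{sort}}
\newcommand\supp{\mathit{supp}}
\newcommand\fa{\mathit{fa}}
\newcommand\shift{\mathit{shift}}
\newcommand\tf[1]{\mathsf{#1}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\limp{\Rightarrow}
\newcommand\liff{\Leftrightarrow}
\newcommand\ssm{{:}{=}}
\newcommand\rn[1]{\ensuremath{(\mathbf{#1})}}
\newcommand\I{\mathcal I}
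\newcommand\J{\mathcal J}

\title{Permissive-Nominal Logic: exactly when it is complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Permissive-nominal logic (PNL), due to Dowek and Gabbay, is a first-order logic with binding term-formers. Its completeness theorem holds for unknowns of base sort but fails at the other sorts. We determine what is true in its place.

Adding exhaustion rules gives a cut-free calculus that is complete at all sorts and for all theories. One of these rules is infinitary. Without shift permutations, finitely many of its premises suffice. With shift, they suffice exactly when no atomic proposition can contain both an unknown of name sort and an unknown of base sort. In every other finite signature, validity is $\Pi^1_1$-complete and compactness fails.

As an application, the first-order theories with a finite axiomatisation in PNL are exactly the $\Pi^1_1$ theories. True arithmetic is one of them.
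\end{abstract}

\tableofcontents

\section{Introduction}

A specification language has to say what its users mean, and it should let them prove what follows. For first-order logic, the completeness theorem guarantees the second of these. Anyone who adds binders to first-order logic will want to keep that guarantee.

Permissive-nominal logic (\textbf{PNL}) \cite{DG10,DG12} adds binders by means of \emph{atoms}, which can be permuted and abstracted. Atoms have sorts of their own, and in a model these sorts contain the atoms and nothing else. Dowek and Gabbay state that their sequent calculus is complete for such models \cite[Theorem~3.45]{DG12}.

At this generality the statement is false. If $\tf P$ is a predicate on atoms then
\[
\tf P(a)\limp\forall X.\tf P(X)
\]
is valid, since every atom is a permuted copy of $a$, but it is not derivable. The term model of \cite{DG12} interprets a name sort by all terms of that sort, and some of those terms are not atoms.

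One naturally asks for the missing rules. The answer depends on the $\shift$ permutation, which was introduced to let quantifiers move between permission sets. It also acts on the atoms as a successor function. We shall see that even a single relation between atoms and data is then enough to specify the standard natural numbers, with their addition and multiplication.

\subsubsection*{Technical summary and overview}

Call a signature \emph{mixed} when some atomic proposition contains both an unknown of name sort and an unknown of base sort. Our main result is the following classification, which covers every finite signature.

\begin{center}
\begin{tabular}{l|ccc}
& without $\shift$ & with $\shift$, unmixed & with $\shift$, mixed\\\hline
complete cut-free calculus & finitary & finitary & infinitary\\
valid propositions & r.e. & r.e. & $\Pi^1_1$-complete\\
compactness & holds & holds & fails
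\end{tabular}
\end{center}

The paper proceeds as follows.
\begin{itemize}
\item We recall PNL and exhibit valid propositions that it does not derive (Section~\ref{sect.pnl}).
\item We add exhaustion rules and prove cut-free completeness for arbitrary theories (Theorem~\ref{thrm.complete}). We also identify the signatures for which the original rules suffice (Corollary~\ref{corr.original}).
\item We make the calculus finitary in the first two columns of the table (Theorem~\ref{thrm.finitary}).
\item We show that no finitary calculus can serve for the third column (Theorem~\ref{thrm.main}). For the usual signatures, this is so even for propositions that do not mention $\shift$ (Theorem~\ref{thrm.shiftfree}).
\item We characterise the first-order theories that PNL axiomatises finitely (Theorem~\ref{thrm.theories}). The example treated in \cite{DG12} is Peano arithmetic.
\end{itemize}

\subsubsection*{Standard and non-standard atoms}

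Section~9 of \cite{DG12} asks whether non-standard atoms can be excluded, and suggests adapting an exhaustion rule from Fresh Logic \cite{G07}. Our classification answers this question. The suggestion works without $\shift$; with $\shift$, it can be made effective only for unmixed signatures.

In other work Gabbay allows name, tuple and abstraction sorts to contain extra elements \cite{G12}. Our negative results do not concern those more liberal models. Throughout, we use the semantics of \cite{DG12}.

\section{Permissive-Nominal Logic}
\label{sect.pnl}

\subsection{Syntax}

\begin{defn}
A \textbf{signature} has \textbf{name sorts} $\nu$ and \textbf{base sorts} $\tau$, which generate the sorts
\[
\alpha ::= \nu\mid\tau\mid(\alpha_1,\dots,\alpha_n)\mid[\nu]\alpha\qquad(n\geq0).
\]
It also has \textbf{term-formers} $\tf f:(\alpha)\tau$ and \textbf{proposition-formers} $\tf P:\alpha$. Signatures are always countable. In statements about computability they are finite.
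\end{defn}

\begin{defn}
Each name sort $\nu$ has its own set $\A_\nu$ of \textbf{atoms}, indexed by the integers. Let $\Ad$ be the set of atoms, of any sort, with negative index, and let $\Au$ be the set of remaining atoms. A \textbf{permission set} is a set of atoms that differs finitely from $\Ad$.

A \textbf{swapping} $(a\ b)$ exchanges two atoms of one sort. The map $\shift_\nu$ adds $1$ to indices in $\A_\nu$ and fixes other atoms. In PNL \textbf{with shift}, the \textbf{permutations} $\pi$ form the group generated by the swappings and the maps $\shift_\nu$. In PNL \textbf{without shift} they are generated by the swappings alone. A product of swappings is called \textbf{finite}.
\end{defn}

Outside a finite set, any permutation acts on $\A_\nu$ as a translation. Permutations therefore map permission sets to permission sets. Sections~\ref{sect.pnl} and~\ref{sect.complete} apply to both versions of the logic.

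\begin{defn}
For each sort and each permission set there are countably many \textbf{unknowns} $X$ with that sort $\sort(X)$ and that permission set $\pmss(X)$. \textbf{Terms} and \textbf{propositions} are the well-sorted expressions
\[
r::=a\mid\pi\act X\mid(r_1,\dots,r_n)\mid\tf f(r)\mid[a]r,
\qquad
\phi::=\bot\mid\phi\limp\phi\mid\tf P(r)\mid\forall X.\phi .
\]
We abbreviate $\mathit{id}\act X$ to $X$ and define the other connectives classically. A permutation acts on all atoms of an expression, including binders, and $\pi\act(\pi'\act X)=(\pi\circ\pi')\act X$. \textbf{Free atoms} are given by $\fa(a)=\{a\}$, $\fa(\pi\act X)=\pi\act\pmss(X)$, $\fa([a]r)=\fa(r)\setminus\{a\}$, and unions in the other cases.

Expressions are taken up to $\alpha$-equivalence. Thus bound unknowns may be renamed, $[a]r=[b](b\ a)\act r$ when $b\notin\fa(r)$, and $\pi\act X=\pi'\act X$ when $\pi$ and $\pi'$ agree on $\pmss(X)$.

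Call $r$ \textbf{legal} for $X$ when $r:\sort(X)$ and $\fa(r)\subseteq\pmss(X)$. The substitution $[X\ssm r]$ of a legal term replaces each free $\pi\act X$ by $\pi\act r$. It may capture atoms, but not unknowns. A proposition is \textbf{closed} when it has no free unknowns, and a \textbf{theory} is a set of closed propositions.
\end{defn}

\subsection{Sequents and derivability}

A \textbf{sequent} $\Phi\vdash\Psi$ is a pair of finite sets of propositions. The calculus of \cite{DG12} is in Figure~\ref{fig.old}. Commas denote unions, so a principal proposition may be kept in the premises.

\begin{figure}[ht]
\begin{framed}
\[
\frac{}{\Phi,\phi\vdash\pi\act\phi,\Psi}\,\rn{Ax}
\qquad
\frac{}{\Phi,\bot\vdash\Psi}\,\rn{\bot L}
\qquad
\frac{\Phi\vdash\phi,\Psi\quad\Phi,\phi\vdash\Psi}{\Phi\vdash\Psi}\,\rn{Cut}
\]
\[
\frac{\Phi\vdash\phi,\Psi\quad\Phi,\psi\vdash\Psi}{\Phi,\phi\limp\psi\vdash\Psi}\,\rn{{\limp}L}
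\qquad
\frac{\Phi,\phi\vdash\psi,\Psi}{\Phi\vdash\phi\limp\psi,\Psi}\,\rn{{\limp}R}
\]
\[
\frac{\Phi,\phi[X\ssm r]\vdash\Psi\quad(r\text{ legal for }X)}{\Phi,\forall X.\phi\vdash\Psi}\,\rn{\forall L}
\qquad
\frac{\Phi\vdash\phi,\Psi\quad(X\text{ not free in }\Phi,\Psi)}{\Phi\vdash\forall X.\phi,\Psi}\,\rn{\forall R}
\]
\end{framed}
\caption{The original rules}
\label{fig.old}
\end{figure}

\subsection{Semantics}

\begin{defn}
Let the permutations act on a set $D$. A set of atoms \textbf{supports} $x\in D$ when every finite permutation that fixes it pointwise also fixes $x$. Call $D$ a \textbf{permissive-nominal set} when each element is supported by some permission set. Write $\supp(x)$ for the intersection of the permission sets that support $x$. A function is \textbf{equivariant} when it commutes with all permutations.

For $a\in\A_\nu$ and $x\in D$ put
\[
[a]x=\{(a,x)\}\cup\{(b,(b\ a)\act x)\mid b\in\A_\nu\setminus(\supp(x)\cup\{a\})\}.
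\]
These elements form the permissive-nominal set $[\A_\nu]D$, with $\pi\act[a]x=[\pi(a)]\pi\act x$.
\end{defn}

\begin{defn}
\label{defn.interp}
An \textbf{interpretation} $\I$ assigns a nonempty permissive-nominal set $\sem\tau$ to each base sort. The other sorts are interpreted by
\[
\sem\nu=\A_\nu,\qquad\sem{(\alpha_1,\dots,\alpha_n)}=\sem{\alpha_1}\times\dots\times\sem{\alpha_n},\qquad\sem{[\nu]\alpha}=[\A_\nu]\sem\alpha .
\]
It also assigns equivariant functions $\tf f^\I:\sem\alpha\to\sem\tau$ and $\tf P^\I:\sem\alpha\to\{0,1\}$, where the action on $\{0,1\}$ is trivial.

A \textbf{valuation} $\varsigma$ maps each $X$ to an element of $\sem{\sort(X)}$ with support contained in $\pmss(X)$. We consider only interpretations that have a valuation.\footnote{With shift this is automatic. Without shift, an interpretation having no valuation would validate everything vacuously, so nothing is lost.} Terms are evaluated compositionally, with $\sem a_\varsigma=a$ and $\sem{\pi\act X}_\varsigma=\pi\act\varsigma(X)$. Propositions are evaluated classically, and $\forall X$ ranges over the values that a valuation may give to $X$.

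A sequent is \textbf{valid in $\I$} when every valuation makes some member of $\Phi$ false or some member of $\Psi$ true. It is \textbf{valid} when this holds for all $\I$. A \textbf{model} of a theory is an interpretation that makes all its members true.
\end{defn}

We use the following facts from \cite[Sections~2 and~3]{DG12}. None depends on completeness.

\begin{lemm}
\label{lemm.facts}
\begin{enumerate}
\item The set $\supp(x)$ supports $x$, and $\supp(\pi\act x)=\pi\act\supp(x)$. Equivariant functions do not enlarge support. The support of a tuple is the union of the supports of its components, and $\supp([a]x)=\supp(x)\setminus\{a\}$.
\item $[a]x=[a]x'$ if and only if $x=x'$. For $a\neq b$, $[a]x=[b]x'$ if and only if $b\notin\supp(x)$ and $x'=(b\ a)\act x$.
\item The terms of each sort form a permissive-nominal set, with $\supp(r)=\fa(r)$. Abstractions of terms obey the laws in part~2.
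\item $\supp(\sem r_\varsigma)\subseteq\fa(r)$, and $\sem{\phi[X\ssm r]}_\varsigma=\sem\phi_{\varsigma[X\ssm\sem r_\varsigma]}$ for legal $r$.
\item $\sem{\pi\act\phi}_\varsigma=\sem\phi_\varsigma$, and each rule in Figure~\ref{fig.old} preserves validity in each interpretation.
\end{enumerate}
\end{lemm}

\subsection{Patterns, and what the original rules miss}

\begin{defn}
Suppose $\pmss(X)=S$. A \textbf{pattern} for $X$ is:
\begin{itemize}
\item if $X:\nu$, an atom in $S\cap\A_\nu$;
\item if $X:(\alpha_1,\dots,\alpha_n)$, a tuple of distinct unknowns $X_i:\alpha_i$ with permission set $S$;
\item if $X:[\nu]\alpha$, a term $[a]X'$ where $a\in\A_\nu\setminus S$, $X':\alpha$ and $\pmss(X')=S\cup\{a\}$.
\end{itemize}
\end{defn}

\begin{lemm}
\label{lemm.pattern}
Patterns for $X$ are legal for $X$. If $X$ has tuple or abstraction sort, then any one pattern for $X$ takes exactly the same values as $X$ does, as the valuation varies.
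\end{lemm}
\begin{proof}
Legality and the case of tuples are immediate. Suppose $\supp([b]x)\subseteq S$ and $a\notin S$. By Lemma~\ref{lemm.facts} we can write $[b]x=[a]x'$, and then $\supp(x')\subseteq S\cup\{a\}$. So $x'$ is a possible value of $X'$.
\end{proof}

Call a sort \textbf{visible} when it is the sort of a term occurring in some atomic proposition $\tf P(r)$.

\begin{prop}
\label{prop.incomplete}
If some visible sort is not a base sort, then some valid proposition is not derivable by the rules of Figure~\ref{fig.old}.
\end{prop}
\begin{proof}
Consider an outermost subterm of non-base sort in an atomic proposition. It gives a context $C[-]=\tf P(\tf f_1(\cdots\tf f_k(-)\cdots))$, with $k\geq0$, whose hole has a non-base sort $\alpha$. Take $X:\alpha$ and a pattern $p$ for $X$, and let $\chi$ be the universal closure of $C[p]$. Then $\chi\limp C[X]$ is valid. For tuple and abstraction sorts this is Lemma~\ref{lemm.pattern}. For a name sort it holds because equivariant functions $\A_\nu\to\{0,1\}$ are constant.

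Now define a truth value $v(\phi)$ by recursion on the number of connectives and quantifiers. An atomic proposition has value $0$ exactly when it has the form $C[\pi\act Z]$ with $Z$ an unknown. Treat $\bot$ and $\limp$ classically, and let $v(\forall Y.\phi)$ be the minimum of $v(\phi[Y\ssm r])$ over legal $r$. Then $v(\pi\act\phi)=v(\phi)$.

By induction on derivations, every simultaneous legal substitution instance of a derivable sequent is true under $v$. For \rn{\forall L}, note that substitution preserves legality. For \rn{\forall R}, extend the substitution by each legal value of the quantified unknown. But no instance of $p$ has the form $\pi\act Z$. So $v(\chi)=1$, whereas $v(C[X])=0$.
\end{proof}

\section{Completeness at all sorts}
\label{sect.complete}

\subsection{Exhaustion and soundness}

\begin{defn}
Fix a theory $\tf T$. The \textbf{extended calculus} over $\tf T$ consists of Figures~\ref{fig.old} and~\ref{fig.new}. Derivations are well-founded trees, possibly with infinite branching.
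\end{defn}

\begin{figure}[ht]
\begin{framed}
\[
\frac{\Phi[X\ssm p]\vdash\Psi[X\ssm p]}{\Phi\vdash\Psi}\,\rn{Pat}
\qquad
\frac{\Phi,\phi\vdash\Psi\quad(\phi\in\tf T)}{\Phi\vdash\Psi}\,\rn{Hyp}
\]
\[
\frac{\Phi[X\ssm a]\vdash\Psi[X\ssm a]\quad\text{for every }a\in\pmss(X)\cap\A_\nu}{\Phi\vdash\Psi}\,\rn{Atm}
\]
In \rn{Pat}, $X$ has tuple or abstraction sort, and $p$ is a pattern for $X$ whose unknowns are not free in $\Phi,\Psi$. In \rn{Atm}, $X$ has name sort $\nu$.
\end{framed}
\caption{Rules for exhaustion and for using a theory}
\label{fig.new}
\end{figure}

\begin{lemm}
\label{lemm.sound}
Every rule of the extended calculus preserves validity in every model of $\tf T$.
\end{lemm}
\begin{proof}
Only \rn{Pat} and \rn{Atm} need comment. Suppose $\varsigma$ refutes the conclusion. For \rn{Atm}, it refutes the premise with $a=\varsigma(X)$. For \rn{Pat}, use Lemma~\ref{lemm.pattern} to change $\varsigma$ on the unknowns of $p$ so that $p$ takes the value $\varsigma(X)$. The new valuation refutes the premise.
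\end{proof}

\subsection{Saturated sets of propositions}

Call a sequent \textbf{open} when it has no cut-free derivation in the extended calculus. If the conclusion of a rule other than \rn{Cut} is open, then so is some premise.

Call a term, proposition or sequent \textbf{basic} when all its free unknowns have base sort. Iterating patterns shows that every unknown has a legal basic term.

\begin{lemm}
\label{lemm.basic}
If $\Phi\vdash\Psi$ is open and $X$ is an unknown, then $\Phi[X\ssm r]\vdash\Psi[X\ssm r]$ is open for some basic $r$ legal for $X$. If $X$ has base sort we may take $r=X$.
\end{lemm}
\begin{proof}
By induction on $\sort(X)$. Base sorts are trivial, and for a name sort we choose an open premise of \rn{Atm}.

Otherwise, apply \rn{Pat} with a pattern $p$, and then apply the inductive hypothesis to the unknowns of $p$ in turn. Unknowns of base sort are left alone, so later substitutions do not change the basic terms chosen earlier. The unknowns of $p$ are not free in $\Phi,\Psi$. Hence the combined effect is to substitute a basic instance of $p$ for $X$, and this instance is legal.
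\end{proof}

\begin{lemm}
\label{lemm.saturate}
Suppose $\Phi\vdash\Psi$ is basic and open. There are sets of basic propositions $\Phi_\omega\supseteq\Phi\cup\tf T$ and $\Psi_\omega\supseteq\Psi$ such that:
\begin{enumerate}
\item $\bot\notin\Phi_\omega$, and if $\phi\in\Phi_\omega$ then $\pi\act\phi\notin\Psi_\omega$ for all $\pi$.
\item If $(\phi\limp\psi)\in\Phi_\omega$ then $\phi\in\Psi_\omega$ or $\psi\in\Phi_\omega$.
\item If $(\phi\limp\psi)\in\Psi_\omega$ then $\phi\in\Phi_\omega$ and $\psi\in\Psi_\omega$.
\item If $\forall X.\phi\in\Phi_\omega$ then $\phi[X\ssm r]\in\Phi_\omega$ for every legal basic $r$.
\item If $\forall X.\phi\in\Psi_\omega$ then $\phi[X\ssm r]\in\Psi_\omega$ for some legal basic $r$.
\end{enumerate}
\end{lemm}
\begin{proof}
There are countably many requirements: one for each member of $\tf T$, and one for each instance of 2--5, counting each $r$ in 4 separately. List them so that each occurs infinitely often. We build an increasing chain of basic open sequents $\Phi_n\vdash\Psi_n$, starting from $\Phi\vdash\Psi$. At stage $n$ we meet the $n$th requirement if its hypothesis already holds.

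For members of $\tf T$ and for 2--4, pass to an open premise of \rn{Hyp}, \rn{{\limp}L}, \rn{{\limp}R} or \rn{\forall L}, keeping the principal proposition. For 5, rename $X$ so that it is not free in $\Phi_n,\Psi_n$. Then $\Phi_n\vdash\phi,\Psi_n$ is open by \rn{\forall R}. Lemma~\ref{lemm.basic} gives a basic open sequent $\Phi_n\vdash\phi[X\ssm r],\Psi_n$.

Take unions. Condition~1 holds because no stage is an instance of \rn{\bot L} or \rn{Ax}.
\end{proof}

\subsection{The term model}

Let $B_\alpha$ be the permissive-nominal set of \emph{basic} terms of sort $\alpha$, and put $\sem\tau=B_\tau$. The restriction to basic terms is what makes the model standard.

\begin{lemm}
\label{lemm.standard}
For each $\alpha$ there is an equivariant bijection $B_\alpha\to\sem\alpha$. These bijections are the identity at base and name sorts, and they commute with tupling and abstraction.
\end{lemm}
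\begin{proof}
By induction on $\alpha$. Term-formers return only base sorts. So a basic term of name sort is an atom, one of tuple sort is a tuple, and one of abstraction sort is an abstraction. Equivariant bijections preserve support. By parts 2 and 3 of Lemma~\ref{lemm.facts}, the map on abstractions is therefore well-defined and bijective.
\end{proof}

We identify $B_\alpha$ with $\sem\alpha$. The possible values of an unknown are then exactly its legal basic terms.

\begin{framed}
\begin{thrm}[Completeness]
\label{thrm.complete}
With or without shift, for every theory $\tf T$ and every sequent, the following are equivalent:
\begin{enumerate}
\item The sequent is valid in all models of $\tf T$.
\item It is derivable in the extended calculus over $\tf T$.
\item It is derivable in that calculus without \rn{Cut}.
\end{enumerate}
\end{thrm}
\end{framed}
\begin{proof}
Clearly 3 implies 2, and Lemma~\ref{lemm.sound} shows that 2 implies 1. It remains to refute an open sequent in a model of $\tf T$. By Lemma~\ref{lemm.basic} the sequent has a basic open instance, and by part~4 of Lemma~\ref{lemm.facts} it suffices to refute that instance. Apply Lemma~\ref{lemm.saturate} to it.

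Put $\tf f^\I(r)=\tf f(r)$. Put $\tf P^\I(r)=1$ exactly when $\tf P(\pi\act r)\in\Phi_\omega$ for some $\pi$. These functions are equivariant. Let $\varsigma(X)=X$ at base sorts, and let $\varsigma(X)$ be any legal basic term at other sorts. Then $\sem r_\varsigma=r$ for basic $r$.

By induction on the number of connectives and quantifiers, members of $\Phi_\omega$ are true under $\varsigma$ and members of $\Psi_\omega$ are false. Atomic propositions and $\bot$ use condition~1, and implications use conditions 2 and 3. Quantifiers use conditions 4 and 5, together with
\[
\sem{\forall X.\phi}_\varsigma=\min\{\sem{\phi[X\ssm r]}_\varsigma\mid r\text{ basic and legal for }X\}.
\]
So $\I$ is a model of $\tf T$, and $\varsigma$ refutes the sequent.
\end{proof}

\begin{corr}
\label{corr.original}
\begin{enumerate}
\item If all unknowns in $\tf T$ and in the sequent, free or bound, have base sort, then Theorem~\ref{thrm.complete} holds without \rn{Pat} and \rn{Atm}.
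\item The rules of Figure~\ref{fig.old} derive all valid propositions of a signature if and only if all its visible sorts are base sorts.
\end{enumerate}
\end{corr}
\begin{proof}
For part~1, repeat the proof without the two rules. Lemma~\ref{lemm.basic} is needed only at base sorts, where it is trivial.

One direction of part~2 is Proposition~\ref{prop.incomplete}. Conversely, suppose all visible sorts are base sorts. Then no other unknown is free in any proposition. So the premises of \rn{Pat} and \rn{Atm} equal their conclusions, and these rules can be omitted.
\end{proof}

\section{When finitely many premises suffice}

\begin{defn}
Suppose $X:\nu$. A \textbf{test set} for $X$ and $\Phi\vdash\Psi$ is a finite $E\subseteq\pmss(X)\cap\A_\nu$ with the following property: in any interpretation, if $\Phi[X\ssm a]\vdash\Psi[X\ssm a]$ is valid for all $a\in E$, then so is $\Phi\vdash\Psi$.
\end{defn}

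\subsection{PNL without shift}

Here one generic atom can stand for all the atoms that the sequent does not single out.

\begin{lemm}
\label{lemm.test1}
In PNL without shift, a test set can be computed from $X$ and the sequent.
\end{lemm}
\begin{proof}
Choose representatives of the propositions in the sequent. Let $W$ be the finite set of atoms that occur in them (also as binders), or are moved by a permutation occurring in them, or lie in the symmetric difference of $\Ad$ and $\pmss(Z)$, where $Z$ is $X$ or occurs in them. Choose $c\in(\Ad\cap\A_\nu)\setminus W$ and put
\[
E=(W\cap\pmss(X)\cap\A_\nu)\cup\{c\}.
\]

Suppose $\varsigma$ refutes the sequent and $d=\varsigma(X)\notin E$. Then $d\in\Ad\setminus W$. So $\rho=(c\ d)$ fixes the atoms, commutes with the permutations, and preserves the permission sets just listed. Let $\rho\varsigma$ send $Z$ to $\rho\act\varsigma(Z)$ when $\rho$ preserves $\pmss(Z)$, and to $\varsigma(Z)$ otherwise.

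By induction on subexpressions of the chosen representatives, for all valuations $\varsigma$,
\[
\sem r_{\rho\varsigma}=\rho\act\sem r_\varsigma
\qquad\text{and}\qquad
\sem\phi_{\rho\varsigma}=\sem\phi_\varsigma .
\]
For $\forall Z$ we use that $\rho$ permutes the possible values of $Z$. Hence $\rho\varsigma$ refutes the sequent and sends $X$ to $c\in E$.
\end{proof}

\subsection{Unmixed signatures}

\begin{defn}
A signature is \textbf{$k$-mixed} when some atomic proposition contains $k$ occurrences of unknowns of one name sort, and also an unknown of base sort. \textbf{Mixed} means $1$-mixed.
\end{defn}

\begin{xmpl}
\label{xmpl.mixed}
A signature that uses names only as binders is unmixed. The signature for the $\lambda$-calculus, with a predicate $\tf P$ on $\lambda$-terms, is $2$-mixed, as witnessed by $\tf P(\tf{app}(\tf{app}(\tf{var}(X),\tf{var}(X')),Y))$. The signature for arithmetic in \cite[Section~4]{DG12} is $2$-mixed for the same reason.
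\end{xmpl}

\begin{lemm}
\label{lemm.test2}
In PNL with shift over an unmixed signature, a test set can be computed from $X$ and the sequent.
\end{lemm}
\begin{proof}
Let $\chi$ be $\bigwedge\Phi\limp\bigvee\Psi$, universally quantified over all its free unknowns except $X$. By repeated use of Lemma~\ref{lemm.pattern}, we may assume that all bound unknowns have name or base sort.

As an auxiliary notation we allow \emph{equations} between terms of one name sort, with their evident meaning. The fixed points of a permutation in $\A_\nu$ form a finite or cofinite set, which we can compute. So any equation involving an unknown $Z$ can be rewritten as a Boolean combination of equations $Z=t$ in which $t$ does not contain $Z$.

We claim that each subformula of $\chi$ can be effectively rewritten, without new free unknowns, as a Boolean combination of equations and of propositions with no free unknown of name sort.

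\emph{Atomic propositions.} If there is no unknown of name sort we are done. Otherwise all the unknowns have name sort, because the signature is unmixed. In a representative, list as $t_1,\dots,t_m$ the occurrences of atoms (including binders) and of terms $\pi\act Z$. Replacing each $t_i$ by its value gives a closed proposition with the same truth value. If two valuations satisfy the same equations $t_i=t_j$, then the resulting closed propositions differ by a finite permutation, and so are equivalent. Our proposition is therefore equivalent to a finite disjunction, over the possible patterns of equalities among the $t_i$, of that pattern conjoined with a closed proposition exhibiting it.

\emph{Quantifiers.} By disjunctive normal form it suffices to treat $\exists Z.(\beta\land\gamma)$, where $\beta$ has no free unknown of name sort and $\gamma$ is a conjunction of equations and negated equations. If $Z$ has base sort, this is $(\exists Z.\beta)\land\gamma$.

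If $Z$ has name sort, it is $\beta\land\exists Z.\gamma$. We may assume that the literals containing $Z$ are $Z=t$ or $Z\neq t$, with $Z$ not in $t$. If all are negative, delete them, since $Z$ has infinitely many possible values. If $Z=t$ is among them, replace $Z$ by $t$ and add the condition $t\in\pmss(Z)$. For an atom $t$ this condition is simply true or false. For $t=\pi\act Z'$ it says that $Z'$ avoids the finite set $\pmss(Z')\setminus\pi^{-1}\act\pmss(Z)$. This proves the claim.

Thus $\chi$ is equivalent to a Boolean combination of closed propositions and equations $X=a$, with $a$ in a computable finite set $W\subseteq\A_\nu$. In any interpretation, its truth value is the same for all values of $X$ outside $W$. So $W\cap\pmss(X)$, together with one further possible value of $X$, is a test set.
\end{proof}

\begin{framed}
\begin{thrm}[Finitary completeness]
\label{thrm.finitary}
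Consider PNL without shift over any signature, or PNL with shift over an unmixed signature. Theorem~\ref{thrm.complete} remains true when the premises of \rn{Atm} are restricted to the test sets computed above.

Consequently the valid propositions are recursively enumerable, and the logic is compact: a theory has a model if all its finite subsets do.
\end{thrm}
\end{framed}
\begin{proof}
The restricted rule preserves validity in each interpretation, by the definition of test set. It has fewer premises than \rn{Atm}, so completeness is retained. Derivations are now finite, and those over the empty theory can be checked effectively. If $\tf T$ has no model then the empty sequent is derivable over $\tf T$, and the derivation uses only finitely many members of $\tf T$.
\end{proof}

\section{Specifying true arithmetic in permissive-nominal logic}
\label{sect.hard}

In this section we work with shift. We first reduce to a signature with one proposition-former, and then define arithmetic in that signature.

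\subsection{The signatures $\Sigma_1$ and $\Sigma_2$}

Fix a finite $k$-mixed signature $\Sigma$, where $k\in\{1,2\}$, and a name sort $\nu$ witnessing this. Let $\Sigma_k$ have the same name sorts, one base sort $\tau$, no term-formers, and one proposition-former
\[
\tf R:(\underbrace{\nu,\dots,\nu}_{k},\tau).
\]

\begin{nttn}
Put $N=\Ad\cap\A_\nu$. Identify $N$ with $\N$ by writing $n$ for the atom of index $-1-n$. Then $\sigma=\shift_\nu^{-1}$ acts on $N$ as successor, and $\sigma\act\Ad=\Ad\setminus\{0\}$.

Call an element \textbf{admissible} when its support is contained in $\Ad$. Call an interpretation of $\Sigma_k$ \textbf{pointed} when some element of $\sem\tau$ is fixed by all permutations.

We now use lower-case letters both for unknowns with permission set $\Ad$ and for their values. Letters $i,j,l,m,n,p$ have sort $\nu$, so they range over $N$. Letters $u,v,y$ have sort $\tau$, so they range over admissible elements. A proposition of $\Sigma_k$ is \textbf{plain} when it uses only such unknowns, and its atomic parts are $\tf R(t_1,\dots,t_k,y)$ with each $t_i$ an atom of $N$, an unknown $m$, or a term $\sigma\act m$.
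\end{nttn}

\begin{lemm}
\label{lemm.transfer}
There is a computable translation $\phi\mapsto\phi'$ from closed plain propositions to closed propositions of $\Sigma$, which introduces no shifts, such that:
\begin{enumerate}
\item For each interpretation $\I$ of $\Sigma$ there is an interpretation $\J$ of $\Sigma_k$ with $\sem{\phi'}^\I=\sem\phi^\J$ for all $\phi$.
\item For each pointed interpretation $\J$ of $\Sigma_k$ there is an interpretation $\I$ of $\Sigma$ with the same property.
\end{enumerate}
\end{lemm}
\begin{proof}
Take an atomic proposition witnessing that $\Sigma$ is $k$-mixed. Replace each leaf $a$ or $\pi\act Z$ by its own new unknown, of the same sort and with permission set $\Ad$. Replace each binder by an atom of $\Au$ of the same sort. We obtain $\tf P(r)$, with unknowns $X_1,\dots,X_k$ of sort $\nu$ and further unknowns $Z_1,\dots,Z_h$, where $Z_1$ has base sort. Each unknown occurs once.

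To translate, give each unknown $y:\tau$ its own list $\vec y$ of unknowns with the sorts and permission sets of $\vec Z$. Replace $\forall y$ by $\forall\vec y$, and $\tf R(\vec t,y)$ by $\tf P(r[\vec X\ssm\vec t,\vec Z\ssm\vec y])$. These substitutions are legal.

By Lemma~\ref{lemm.facts}, the map sending $x$ to $[b]x$, for any $b\notin\supp(x)$, is well-defined, equivariant and injective. Given $\I$, read each binder of $r$ as this map. Then $r$ defines an equivariant function
\[
c\quad\text{on}\quad\A_\nu^k\times\sem{\sort(Z_1)}\times\dots\times\sem{\sort(Z_h)} .
\]
On admissible arguments $c$ agrees with the evaluation of $r$, because the binders lie outside $\Ad$. If all $\tf f^\I$ are injective then so is $c$.

For part~1, interpret $\tau$ by the product of the sets $\sem{\sort(Z_i)}$ and put $\tf R^\J=\tf P^\I\circ c$. A tuple is admissible exactly when its components are. The result follows by induction on plain propositions.

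For part~2, let $D=\sem\tau^\J$ and let $d_*\in D$ be fixed by all permutations. Generate $\I$ freely over $D$: each base sort $\tau'$ is the disjoint union of a copy of $D$ and, for each $\tf f:(\alpha)\tau'$, a copy of $\sem\alpha$, with $\tf f^\I$ the inclusion. These sets are obtained as unions of increasing chains, starting from the copies of $D$. Now $c$ is injective.

Let $g:\sem{\sort(Z_1)}\to D$ be the identity on the copy of $D$, and constantly $d_*$ elsewhere. Define
\[
\tf P^\I(c(\vec a,\vec z))=\tf R^\J(\vec a,g(z_1)),
\]
and give all other predicate values as $0$. This is well-defined and equivariant. The map $\vec z\mapsto g(z_1)$ sends the admissible tuples onto the admissible elements of $D$. Again the result follows by induction.
\end{proof}

We have no primitive equality, but we can define one. With $\vec l$ a list of $k-1$ unknowns, put
\[
m\doteq n\ :=\ \forall y.\forall\vec l.\bigl(\tf R(m,\vec l,y)\liff\tf R(n,\vec l,y)\bigr),
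\qquad
\tf{Sep}\ :=\ \exists m.\exists n.\neg(m\doteq n).
\]

\begin{lemm}
\label{lemm.eq}
If $\tf{Sep}$ holds then $\doteq$ is equality on $N$.
\end{lemm}
\begin{proof}
The relation is reflexive, and it fails for some pair of distinct elements. Finite permutations of $N$ preserve admissibility and $\tf R$, and they act transitively on pairs of distinct elements. So it fails for all such pairs.
\end{proof}

\subsection{Codings of arithmetic}

\begin{defn}
\label{defn.coding}
A \textbf{coding} in $\Sigma_k$ consists of plain propositions $\Omega$, $\tf{Zero}(n)$, $\tf{Succ}(m,n)$, $\tf{Add}(i,j,n)$, $\tf{Mul}(i,j,n)$ and $\tf{In}(n)$, which may have further free unknowns $\vec y$ of sort $\tau$, such that:
\begin{itemize}
\item[(a)] Whenever $\Omega$ holds, $\doteq$ is equality and $(N,\tf{Zero},\tf{Succ})$ is isomorphic to $\N$ with zero and successor.
\item[(b)] For each $H\subseteq\N$ there are a pointed interpretation and values for $\vec y$ such that $\Omega$ holds and the other five propositions define zero, successor, addition, multiplication and $H$ on $N=\N$.
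\end{itemize}
\end{defn}

Recall that every $\Pi^1_1$ set has the form $\{n\mid\forall H{\subseteq}\N.\,\theta(n,H)\}$ with $\theta$ arithmetical \cite[Chapter~16]{Rogers}.

\begin{lemm}
\label{lemm.hard}
If $\Sigma_k$ has a coding, then the valid propositions of $\Sigma$ form a $\Pi^1_1$-hard set. If the coding does not mention $\sigma$, then so do the valid propositions that mention no shifts.
\end{lemm}
\begin{proof}
Let $\tf{Rec}$ say that $\tf{Add}$ and $\tf{Mul}$ are graphs of total functions satisfying the usual recursion equations over $\tf{Zero}$ and $\tf{Succ}$. By (a), whenever $\Omega\land\tf{Rec}$ holds, the coding defines a copy of the standard model of arithmetic.

Let $\theta(H)$ be a sentence of first-order arithmetic with an extra unary predicate $H$. Rewrite it using the coding to obtain a plain proposition $\hat\theta$, and put
\[
\phi=\forall\vec y.(\Omega\land\tf{Rec}\limp\hat\theta).
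\]
If $\theta(H)$ is true for all $H$ then $\phi$ is valid. So $\phi'$ is valid, by part~1 of Lemma~\ref{lemm.transfer}. Otherwise, by (b), $\phi$ fails in a pointed interpretation. So $\phi'$ is not valid, by part~2.
\end{proof}

\subsection{A coding in $\Sigma_1$}

Write $n\in y$ for $\tf R(n,y)$. The difficulty is that the available sets must be closed under permutations, so we cannot pick out chosen finite sets to tabulate addition. Instead we use the closure itself: a finite permutation removes as many elements from a set as it adds.

\begin{prop}
\label{prop.coding1}
$\Sigma_1$ has a coding.
\end{prop}
\begin{proof}
Let $\Omega$ be $\tf{Sep}$, let $\tf{Zero}(n)$ be $n\doteq0$, and let $\tf{Succ}(m,n)$ be $\sigma\act m\doteq n$. Condition (a) follows from Lemma~\ref{lemm.eq}.

For (b), fix $H$ and let $q\subseteq N$ be the set of squares. Call two sets \emph{almost equal} when they differ finitely. Choose $e\subseteq N$ that is not eventually periodic, and is not almost equal to any translate of $q$ or of $H$. This excludes only countably many sets. Note that $e$ and $N\setminus e$ are both infinite.

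Let $\sem\tau$ consist of all finite subsets of $\A_\nu$, together with the orbits of $e$, $q$ and $H$ under the pointwise action of the permutations. Interpret $\tf R$ as membership. Each of these sets is contained in a permission set, which supports it. It is admissible exactly when it is a subset of $N$, since any other member could be swapped with an atom of $\Au$ outside the set. The interpretation is pointed by $\varnothing$, and singletons witness $\tf{Sep}$.

We take $e,q,H$ as the values of the parameters. The definitions that follow do not otherwise depend on $e$ or $H$. Let $\tf{In}(n)$ be $n\in H$.

\emph{Order and finiteness.} We have $m\leq n$ if and only if $m$ belongs to every admissible $y$ such that $n\in y$ and $\forall l.(\sigma\act l\in y\limp l\in y)$. An admissible set is finite if and only if it is bounded. So we can quantify over the finite subsets of $N$, and form their Boolean combinations and their intersections with $e$.

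\emph{Counting across $e$.} Suppose $u\subseteq e$ and $v\subseteq N\setminus e$ are finite. We claim that
\begin{equation}
\label{eq.count}
|u|=|v|\quad\text{if and only if}\quad(e\setminus u)\cup v\in\sem\tau .
\end{equation}
If $|u|=|v|$ then a finite permutation takes $e$ to $(e\setminus u)\cup v$.

Conversely, suppose this set lies in $\sem\tau$. It is infinite and almost equal to $e$, so by the choice of $e$ it is not in the orbit of $q$ or $H$. It is therefore $\pi\act e$ for some $\pi$. Outside a finite set, $\pi$ acts on $\A_\nu$ as translation by some $d$. Thus $e$ is almost equal to its translate by $d$, and since $e$ is not eventually periodic, $d=0$. So $\pi$ restricts to a permutation of a finite set $W\subseteq\A_\nu$ and fixes the rest of $\A_\nu$. Hence $|e\cap W|=|(\pi\act e)\cap W|$, which gives $|u|=|v|$.

The right side of \eqref{eq.count} is expressed by
\[
\exists y.\forall l.\bigl(l\in y\liff(l\in e\land l\notin u)\lor l\in v\bigr).
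\]
Write $u\sim v$ for this relation between finite subsets of $e$ and of $N\setminus e$.

\emph{Counting in general.} Arbitrary finite $u,v\subseteq N$ have equal size if and only if there are finite $u'\subseteq e\setminus u$ and $v'\subseteq N\setminus(e\cup v)$ with
\[
u'\sim u\setminus e,\qquad v\cap e\sim v',\qquad(u\cap e)\cup u'\sim(v\setminus e)\cup v' .
\]
Indeed, the first two conditions can always be met, and they make the two sides of the third have sizes $|u|$ and $|v|$.

\emph{Addition and multiplication.} We have $i+j=n$ if and only if $j\leq n$ and the intervals $[0,i)$ and $[j,n)$ have equal size. Next, $n=m^2$ if and only if $n\in q$ and the next element of $q$ is $n+2m+1$. Finally, $n=ij$ if and only if $(i+j)^2=i^2+j^2+2n$. This defines $\tf{Add}$ and $\tf{Mul}$.
\end{proof}

\subsection{The classification}

\begin{framed}
\begin{thrm}[Classification]
\label{thrm.main}
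For PNL with shift over a finite signature, the following are equivalent:
\begin{enumerate}
\item The signature is unmixed.
\item There is a sound and complete calculus with finite, effectively checkable derivations.
\item The valid propositions are recursively enumerable.
\item The logic is compact.
\end{enumerate}
If the signature is mixed, the valid propositions form a $\Pi^1_1$-complete set.
\end{thrm}
\end{framed}
\begin{proof}
By Theorem~\ref{thrm.finitary}, 1 implies 2 and 4. Clearly 2 implies 3. Now suppose the signature is mixed.

Validity is $\Pi^1_1$-hard by Lemma~\ref{lemm.hard} and Proposition~\ref{prop.coding1}, so 3 fails. By Theorem~\ref{thrm.complete}, a sequent is valid exactly when it belongs to every set of sequents closed under the extended rules over the empty theory. Closure under these rules is an arithmetical condition. So validity is $\Pi^1_1$.

To refute 4, let $\tf{Init}(y)$ be $0\in y\land\forall l.(\sigma\act l\in y\limp l\in y)$. Consider the plain propositions
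\[
\exists y.(\tf{Init}(y)\land\exists l.\,l\notin y)
\qquad\text{and}\qquad
\forall y.(\tf{Init}(y)\limp a\in y)\quad\text{for each atom }a\in N .
\]
They have no common model. Given $M\in\N$, interpret $\tau$ by $\varnothing$ and the $(M{+}1)$-element subsets of $\A_\nu$, with $\tf R$ as membership. This interpretation is pointed, and the only admissible set satisfying $\tf{Init}$ is $\{0,\dots,M\}$. So it satisfies the first proposition and the others for $a\leq M$. Lemma~\ref{lemm.transfer} carries this failure of compactness over to $\Sigma$.
\end{proof}

\subsection{Propositions that do not mention shift}

None of the axioms for arithmetic in \cite{DG12} mentions $\shift$. One might hope that such propositions have an effective proof theory. However, the mere presence of $\shift$ as a symmetry of the model can force an order to be standard.

\begin{prop}
\label{prop.coding2}
$\Sigma_2$ has a coding that does not mention $\sigma$.
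\end{prop}
\begin{proof}
Write $m<_yn$ for $\tf R(m,n,y)$. Let $\Omega(y_0)$ be the conjunction of $\tf{Sep}$ and the following two statements, with equality expressed by $\doteq$.
\begin{itemize}
\item[(i)] The relation $<_{y_0}$ is a strict linear order on $N$ with no greatest element.
\item[(ii)] For every $y$ such that $<_y$ restricts to a strict linear order on $N\setminus\{0\}$, and for every $m$, there are $n$ and $n'\neq0$ such that $m<_{y_0}n$ and
\[
\forall l\neq0.\,(l<_{y_0}n\liff l<_yn').
\]
\end{itemize}
Let $\tf{Zero}$ and $\tf{Succ}$ describe the least element and the successor relation of $<_{y_0}$.

For (a), assume $\Omega$ and put $L_n=\{l\in N\mid l<_{y_0}n\}$. By (i), $N\setminus L_n$ is always infinite. The element $y=\sigma\act y_0$ is admissible. By equivariance, $\sigma$ is an isomorphism from $(N,<_{y_0})$ to $(N\setminus\{0\},<_y)$, so (ii) applies to $y$. Given $m$, and writing $n'=\sigma(p)$, we obtain
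\[
m\in L_n\qquad\text{and}\qquad L_n\setminus\{0\}=\sigma\act L_p .
\]
If $L_n\subseteq L_p$ then $\sigma\act L_n\subseteq L_n$. Being nonempty, $L_n$ would then be cofinite in $N$, which is impossible. Hence $L_p\subseteq L_n$, so that $L_n\setminus\{0\}\subseteq\sigma\act L_n$. Thus $L_n$ is closed under predecessor in $\N$. It omits $n$, so it is finite. Every $m$ therefore has finitely many $<_{y_0}$-predecessors, and $<_{y_0}$ has order type $\omega$.

For (b), fix a pairing bijection $\langle-,-\rangle:\N^2\to\N$. Let $y_0$ be the usual order on $N$. Let $y_1,\dots,y_4$ be the graphs of the functions sending $\langle i,j\rangle$ to $i$, $j$, $i+j$ and $ij$, and let $y_5$ be the graph of the characteristic function of $H$. These are subsets of $\A_\nu^2$. Let $\sem\tau$ consist of their orbits and $\varnothing$, with $\tf R$ as membership. This interpretation is pointed, the $y_i$ are admissible, and $\tf{Sep}$ and (i) hold.

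Suppose $y$ is as in (ii). It is not the graph of a partial function, so $y=\pi\act y_0$ for some $\pi$, and $N\setminus\{0\}\subseteq\pi\act N$. On all large numbers $\pi$ acts as translation by some $d$. For large $n$ we therefore have
\[
\{l\mid l<_yn\}=\pi\act[0,n-d)=(\pi\act N)\setminus[n,\infty).
\]
This set meets $N\setminus\{0\}$ in $[1,n)$. So (ii) holds with $n'=n$.

Finally, let $\tf{Add}(i,j,n)$ be $\exists p.(\tf R(p,i,y_1)\land\tf R(p,j,y_2)\land\tf R(p,n,y_3))$. Define $\tf{Mul}$ in the same way using $y_4$, and let $\tf{In}(n)$ be $\exists l.(\tf R(n,l,y_5)\land\neg\tf{Zero}(l))$.
\end{proof}

Lemma~\ref{lemm.hard} and the upper bound in Theorem~\ref{thrm.main} now give the following. It applies to both of the $2$-mixed signatures in Example~\ref{xmpl.mixed}.

\begin{thrm}
\label{thrm.shiftfree}
In PNL with shift over a finite $2$-mixed signature, validity is $\Pi^1_1$-complete even for propositions that mention no shifts.
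\end{thrm}

\section{More PNL theories}

A many-sorted first-order language gives a PNL signature. Sorts become base sorts, function symbols become term-formers, and relation symbols and equality become proposition-formers. Variables become unknowns with permission set $\Ad$. Write $\xi^\circ$ for the translation of a sentence $\xi$.

Suppose an interpretation satisfies the equality axioms. Its admissible elements, taken modulo equality, form a first-order structure, which satisfies $\xi$ exactly when the interpretation satisfies $\xi^\circ$. Every first-order structure arises in this way, by giving it the trivial permutation action.

\begin{defn}
Let $K$ be a set of sentences, closed under consequence, in a finite first-order language $\mathcal L$ with equality. Call $K$ \textbf{finitely axiomatisable in PNL} when there is a closed proposition $\chi$, in a finite extension of the signature for $\mathcal L$, such that for every $\mathcal L$-sentence $\xi$,
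\[
\xi\in K\quad\text{if and only if}\quad\chi\vdash\xi^\circ\text{ is valid.}
\]
\end{defn}

We use a theorem of Craig and Vaught \cite{CV}, which strengthens one of Kleene \cite{Kleene}. \emph{If a recursively enumerable theory in a finite language has only infinite models, then its models are exactly the reducts of the models of one sentence in a finite extension of the language.} This also applies to a two-sorted theory in which one sort is always infinite: add the disjoint union of the two sorts as a third sort, and apply the theorem there.

\begin{framed}
\begin{thrm}
\label{thrm.theories}
$K$ is finitely axiomatisable in PNL with shift if and only if $K$ is $\Pi^1_1$. The axiom need not mention any shifts.

$K$ is finitely axiomatisable in PNL without shift if and only if $K$ is recursively enumerable.
\end{thrm}
\end{framed}
\begin{proof}
Both conditions are necessary, by Theorems~\ref{thrm.main} and~\ref{thrm.finitary}. For sufficiency, extend $\mathcal L$ by a second sort $\mathit{num}$ carrying Robinson arithmetic.

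If $K$ is recursively enumerable, apply the Craig--Vaught theorem to $K$ together with Robinson arithmetic. Translate the resulting sentence and conjoin the equality axioms. This gives the required $\chi$.

Now suppose $K$ is $\Pi^1_1$. Choose an arithmetical $\theta$ such that $\xi\notin K$ if and only if $\theta(\ulcorner\xi\urcorner,H)$ holds for some $H\subseteq\N$. Add a binary relation $G$ on $\mathit{num}$. Let $V$ be the recursive theory consisting of Robinson arithmetic and the sentences
\[
\xi\ \lor\ \theta\bigl(\ulcorner\xi\urcorner,\{n\mid G(\ulcorner\xi\urcorner,n)\}\bigr)\qquad\text{for all $\mathcal L$-sentences }\xi .
\]
In a model of $V$ with $\mathit{num}$ standard, the second disjunct fails whenever $\xi\in K$. So the $\mathcal L$-reduct satisfies $K$. Conversely, any model of $K$ extends to such a model of $V$: use $G$ to record a witness $H$ for each $\xi\notin K$. Let $\chi_0$ be the Craig--Vaught sentence for $V$.

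Add a disjoint copy of $\Sigma_2$, a base sort $\tau'$, and a proposition-former $\tf F:(\nu,\mathit{num},\tau')$. Take $\Omega$, $\tf{Zero}$ and $\tf{Succ}$ from Proposition~\ref{prop.coding2}. Let $\chi$ be the conjunction of $\chi_0^\circ$, the equality axioms, and the following statement:
\begin{quote}
There are $y_0:\tau$ and $w:\tau'$ such that $\Omega(y_0)$ holds and $\tf F(-,-,w)$ defines an isomorphism from $(N,\tf{Zero},\tf{Succ})$ to $\mathit{num}$, modulo equality, with its zero and successor.
\end{quote}
All unknowns have permission set $\Ad$. In any model of $\chi$ the sort $\mathit{num}$ is standard, by Definition~\ref{defn.coding}(a). So the associated $\mathcal L$-structure satisfies $K$.

Conversely, extend a model of $K$ to a model of $\chi_0$ with $\mathit{num}$ standard, and give it the trivial action. Interpret $\Sigma_2$ as in the proof of Proposition~\ref{prop.coding2}. Interpret $\tau'$ by the orbit of the graph of the identification $N\to\N$, regarded as a subset of $\A_\nu\times\N$, and interpret $\tf F$ as membership. This is a model of $\chi$.

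So the $\mathcal L$-structures associated with models of $\chi$ are exactly the models of $K$. The result follows, since $K$ is closed under consequence.
\end{proof}

In particular, the set of all true sentences of first-order arithmetic is finitely axiomatisable in PNL with shift. By Theorem~\ref{thrm.complete}, each of these sentences has a cut-free derivation from the one axiom, though the derivation may be infinite.

\section{Related work}

\subsection{Nominal logics}

\paragraph*{Completeness for PNL}
The logic, its models and the use of a term model are due to Dowek and Gabbay \cite{DG10,DG12}, building on nominal sets \cite{GP}. Part~1 of Corollary~\ref{corr.original} recovers their theorem for unknowns of base sort, in a form that is cut-free and allows arbitrary theories. Gabbay \cite{G12} compares validity over models with supports of different sizes. His interpretations require only that atoms, tuples and abstractions inject into the corresponding sorts, whereas Definition~\ref{defn.interp} requires them to exhaust those sorts.

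\paragraph*{Nominal logic}
Cheney \cite{Cheney} shows that Pitts's nominal logic \cite{Pitts} is incomplete for finitely supported models and complete for ideal-supported models. The obstruction there is finiteness of support. Our models already allow infinite support, and the obstruction is that $\shift$ has a single orbit on the atoms of a sort.

\paragraph*{Fresh Logic}
The idea of a rule that splits into cases over atoms comes from Gabbay's $\rn{Exhaust\mathbb A}$ \cite{G07}. Its use for PNL was proposed in \cite{DG12}. Lemma~\ref{lemm.test1} carries out that proposal for PNL without shift, and Theorem~\ref{thrm.main} shows how far it can be extended.

\subsection{Non-nominal logics}

\paragraph*{$\omega$-logic}
The rule \rn{Atm} is an $\omega$-rule, and Theorem~\ref{thrm.complete} is a nominal counterpart of the $\omega$-completeness theorem of Henkin and Orey \cite{Henkin,Orey}. Lemma~\ref{lemm.saturate} follows the standard method of Hintikka sets \cite{Smullyan}.

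\paragraph*{Arithmetic from counting}
It is known that comparing sizes of finite sets yields arithmetic in weak monadic second-order logic; B\`es \cite{Bes} proves a general form of this. Defining multiplication from addition and the squares goes back to Putnam \cite{Putnam}. Halpern \cite{Halpern} shows that addition with one free unary predicate already gives $\Pi^1_1$-completeness. The new step in Proposition~\ref{prop.coding1} is \eqref{eq.count}, which extracts the comparison of sizes from the orbit of a single set.

\paragraph*{Finite axiomatisation}
Sufficiency in the recursively enumerable half of Theorem~\ref{thrm.theories} is the theorem of Kleene, Craig and Vaught, and makes no use of binding. The step from there to all $\Pi^1_1$ theories is due to $\shift$.

\section{Further remarks, further work}

We have found a complete calculus for the standard semantics of PNL, and determined for every finite signature whether an effective one exists.

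\paragraph*{Choosing a version of PNL}
Consider a signature such as that of the $\lambda$-calculus. One cannot have all of the following: $\shift$, quantification over names, standard atoms, and an effective complete calculus. Dropping $\shift$ restores the last of these, by Theorem~\ref{thrm.finitary}. So does restricting unknowns to base sorts, by Corollary~\ref{corr.original}. Merely keeping $\shift$ out of the propositions does not, by Theorem~\ref{thrm.shiftfree}.

\paragraph*{What is not covered}
Theorem~\ref{thrm.main} classifies signatures by the validity of all their propositions. We have not classified the propositions that mention no shifts, over signatures that are mixed but not $2$-mixed. Also, our proof that \rn{Cut} is admissible is semantic, and gives no bound on the size of cut-free derivations.

\end{document}
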